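\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathbb P}

\begin{document}

\title[Counting multiplicative Sidon sets]{Explicit bounds for the number of multiplicative Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Pach proved that the number of multiplicative Sidon subsets of $\{1,\ldots,n\}$ is $T(n)\cdot 2^{c(n)n^{3/4}/(\log n)^{3/2}}$, where $T(n)$ is an explicit product over primes and $\sqrt2+o(1)\le c(n)\le C$ for an unspecified constant $C$. We show that $6.95\le c(n)\le 10.42$ for all large $n$. This determines the lower order term in the exponent within a factor of $3/2$. The upper bound rests on a weighted counting lemma for $C_4$-free graphs whose constant is best possible. We also disprove a conjecture of Liu and Pach on the number of multiplicative $k$-Sidon sets for odd $k$.
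\end{abstract}

\maketitle

\section{Introduction}

A set of positive integers is \emph{multiplicative Sidon} if no four distinct elements of it satisfy $a_1a_2=a_3a_4$. Erd\H{o}s~\cite{Erd38,Erd69} proved that the largest such subset of $[n]:=\{1,\ldots,n\}$ has size
$$s(n)=\pi(n)+\Theta\left(\frac{n^{3/4}}{(\log n)^{3/2}}\right).$$
The study of $S(n)$, the number of multiplicative Sidon subsets of $[n]$, goes back to Cameron and Erd\H{o}s~\cite{CE}. Choosing at most one multiple of each prime $p>n^{2/3}$ already gives
$$T(n):=\prod_{p\text{ prime}:\ n^{2/3}<p\le n}(\lfloor n/p\rfloor+1)$$
such sets. Liu and Pach~\cite{LP} showed that this is the main term: for some constant $C$,
\begin{equation}\label{eq-LP}
T(n)\cdot 2^{(\sqrt2+o(1))\frac{n^{3/4}}{(\log n)^{3/2}}}\le S(n)\le T(n)\cdot 2^{C\frac{n^{3/4}}{(\log n)^{3/2}}}.
\end{equation}
Their constant $C$ depends on a sieve estimate and on a count of $C_4$-free graphs, and is not made explicit.

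\subsection{Main results}
We improve both sides of~\eqref{eq-LP}, to constants whose ratio is less than $3/2$.

\begin{theorem}\label{thm-main}
For all sufficiently large $n$,
$$T(n)\cdot 2^{6.95\frac{n^{3/4}}{(\log n)^{3/2}}}\le S(n)\le T(n)\cdot 2^{10.42\frac{n^{3/4}}{(\log n)^{3/2}}}.$$
\end{theorem}

Call a set \emph{strongly Sidon} if $a_1a_2=a_3a_4$ always implies $\{a_1,a_2\}=\{a_3,a_4\}$. The sets we construct are strongly Sidon, so Theorem~\ref{thm-main} holds under either definition. We do not determine an asymptotic constant; see Section~\ref{sec-conclude}.

Both bounds come from the integers $mpp'$, where $p,p'$ are primes of order $\sqrt n$ and $m$ is a bounded \emph{multiplier}. The construction in~\cite{LP} uses only $m=1$. We shall see that no construction with this restriction can reach our lower bound.

The multiplicative function that we use to handle the multipliers has a second application. Let $S_k(n)$ count the subsets of $[n]$ in which no $2k$ distinct elements satisfy $a_1\cdots a_k=b_1\cdots b_k$. For odd $k\ge3$, Liu and Pach showed that $\beta_k:=\lim S_k(n)^{1/\pi(n)}$ exists. They conjectured that it equals
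$$\beta^-:=\prod_{j\ge1}\left(\frac{(j+2)^2-L(j)^2}{4}\right)^{\frac1{j(j+1)}},$$
where $L(j)$ is the $j$-th partial sum of the Liouville function. This is false.

\begin{theorem}\label{thm-beta}
For every odd $k\ge3$ we have $\beta_k>\beta^-$.
\end{theorem}

\subsection{Related results}
Whether the lower order term of $s(n)$ has an asymptotic constant is Erd\H{o}s Problem 425~\cite{Bloom}. Any lower constant for that problem can replace $\sqrt2$ in~\eqref{eq-LP}. Unrefereed comments on~\cite{Bloom}, which we quote from memory, report a constant of about $3.5$, obtained from incidence graphs between primes of different sizes. Our construction also pairs up different scales.

Kleitman and Winston~\cite{KW} proved that there are $2^{O(n^{3/2})}$ $C_4$-free graphs on $[n]$. Recently Yang~\cite{Yang} obtained the sharp exponent $(\frac12+o(1))n^{3/2}$; see also~\cite{Yang2}. His proof allows containers to retain $4$-cycles through pairs of large codegree, and ends by applying the Cauchy--Schwarz inequality to weighted neighbourhoods. Our upper bound shares both features. However, we need arbitrary edge weights, and we must allow several elements $mpp'$ on one pair of primes. We therefore replace Yang's bound on matchings by an argument in the style of the occupancy method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}.

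Gaining extra choices by blowing up an extremal structure is an idea used by Saxton and Thomason~\cite{ST} for additive Sidon sets, and by Morris and Saxton~\cite{MS} for $C_6$-free graphs.

\medskip
\noindent\textbf{Organisation of the paper.} We collect our tools in Section~\ref{sec-prelim}. Theorems~\ref{thm-main} and~\ref{thm-beta} are proved in Sections~\ref{sec-main} and~\ref{sec-beta}. Section~\ref{sec-conclude} discusses what remains open.

\section{Preliminaries}\label{sec-prelim}
Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $n$ is large. Put
$$N:=\frac{2\sqrt n}{\log n},\qquad \kappa:=\frac{\log5}{2},\qquad\text{so that}\quad N^{3/2}=2^{3/2}\frac{n^{3/4}}{(\log n)^{3/2}}.$$

\subsection{Number theoretic tools}
The \emph{position} of a prime $p$ is $p/\sqrt n$. By the Prime Number Theorem, for fixed $0<x<y$ there are $(y-x+o(1))N$ primes with position in $(x,y]$.

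\begin{lemma}[\cite{Erd38}]\label{lem-factor}
If $a\in[n]$ has no prime divisor larger than $n^{2/3}$, then $a=uv$ for some integers $v\le u\le n^{2/3}$.
\end{lemma}

Define a completely multiplicative function by $\chi(3^jm):=(-1)^j\left(\frac m3\right)$ for $3\nmid m$, and let $F(k):=\sum_{m\le k}\chi(m)$. Modified characters of this kind were studied by Borwein, Choi and Coons~\cite{BCC}.

\begin{lemma}\label{lem-F}
For $k\ge16$ we have $F(k)^2\le k/4$.
\end{lemma}
\begin{proof}
Grouping the integers by their power of $3$, we see that $F(k)$ is the sum of $(-1)^j$ over those $j\ge0$ for which the coefficient of $3^j$ in the ternary expansion of $k$ is $1$. So $|F(k)|=r\ge3$ forces $k\ge9^{r-1}\ge4r^2$. For $r\le2$ the bound is immediate.
\end{proof}

\subsection{Graph theoretic tools}
\begin{theorem}[\cite{KST}]\label{thm-KST}
A $C_4$-free bipartite graph with parts of sizes $x$ and $y$ has at most $x\sqrt y+y$ edges.
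\end{theorem}

Let $\Gamma$ be a bipartite graph with parts $U$ and $V$. Suppose its edges are labelled by the elements of a set $\cE$, each label being used at least once. For $A\subseteq\cE$, let $\Gamma_A$ consist of the edges with labels in $A$. The following is our main tool.

\begin{lemma}\label{lem-count}
Suppose $|U|,|V|\le M$. Let $U_1,\ldots,U_t$ be a partition of $U$ with $t\le M^{0.02}$, and let $W_1,\ldots,W_t:V\to[0,1]$. Give each edge $uv$ with $u\in U_i$ the weight $W_i(v)$. Assume that, for every $a\in\cE$, the edges labelled $a$ have total weight at least $1$. Then the number of $A\subseteq\cE$ for which $\Gamma_A$ is $C_4$-free is at most
$$\exp\Big(\kappa\sum_{i\in[t]}|U_i|\,\|W_i\|+O(M^{1.49}\log M)\Big).$$
\end{lemma}

We prove this in Section~\ref{sec-count}. The constant $\kappa$ cannot be lowered. Indeed, let $U$ be the point set of a projective plane, and let $V$ contain four copies of each line. Joining every point to at most one copy of each line through it gives $5^{(1/2+o(1))|U||V|^{1/2}}$ graphs, all $C_4$-free.

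\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{Lower bound}
Fix $\delta>0$. Let $K_1,\ldots,K_v$ be disjoint sets, called \emph{cells}, of primes with positions in $(\delta,1/\delta)$, where $v\to\infty$ with $n$. Give each of these primes a sign $\sigma(p)=\pm1$. For $i<j$ and $\eps=\pm1$, define the \emph{bundle}
$$B_{ij}^\eps:=\{mpp'\le n:\ p\in K_i,\ p'\in K_j,\ \chi(m)\sigma(p)\sigma(p')=\eps\}.$$
As $m\le\delta^{-2}$, an element of a bundle determines $m$ and its pair of \emph{main primes} $\{p,p'\}$. In particular the bundles are disjoint.

\begin{lemma}\label{lem-layer}
The union of the bundles has at least
$$\exp\Big(\frac{1+o(1)}{\sqrt{2v}}\sum_{i<j}\log\big((1+|B_{ij}^{+}|)(1+|B_{ij}^{-}|)\big)\Big)$$
strongly Sidon subsets in which no two elements have the same pair of main primes.
\end{lemma}
\begin{proof}
Take an odd prime $q=(1+o(1))\sqrt{2v}$ with $q(q-1)\ge2v$. Let $G$ be the product of $\F_q^\times$ and $(\F_q,+)$, written multiplicatively. We use the well-known Sidon set $\Sigma:=\{(x,x):x\in\F_q^\times\}$; see~\cite{Ruzsa}. The product of two elements of $\Sigma$ determines them up to order, because the sum and product of two field elements do. For $g=(x,y)$ write $-g:=(-x,y)$. Note that $g$ and $-g$ never both lie in $\Sigma$.

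Choose $g_1,\ldots,g_v\in G$ uniformly at random subject to $g_i\ne\pm g_j$ for $i\ne j$. For $a\in B_{ij}^\eps$ put $\psi(a):=\eps g_ig_j$. Call $B_{ij}^\eps$ \emph{active} if $\eps g_ig_j\in\Sigma$. This has probability at least $(q-3)/|G|=(1+o(1))/\sqrt{2v}$. Fix an outcome for which the sum of $\log(1+|B|)$ over active bundles $B$ is at least its expectation. It now suffices to show that every set $A$ obtained by choosing at most one element from each active bundle has the required properties.

The bundles $B_{ij}^+$ and $B_{ij}^-$ are not both active, so no two elements of $A$ have the same pair of main primes. Suppose $a_1a_2=a_3a_4$ in $A$. The two sides have the same multiset of main primes and the same product of multipliers. Hence $\psi(a_1)\psi(a_2)=\psi(a_3)\psi(a_4)$, and we may assume $\psi(a_1)=\psi(a_3)$.

If $a_1$ and $a_3$ share a main prime, in $K_i$ say, then this equation reads $\eps g_ig_j=\eps'g_ig_{j'}$. So $j=j'$ and $\eps=\eps'$. The two elements then lie in the same bundle, and $a_1=a_3$. Otherwise both main primes of $a_1$ divide $a_4$, and $a_1=a_4$.
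\end{proof}

\subsubsection{Choosing the cells}
We use two kinds of cells. A \emph{small cell} is a single prime with sign $+1$. The \emph{large cells at scale $b$} have seven primes each. The $j$-th one consists of the $j$-th prime with position in $(b,2b]$, the $j$-th block of two primes with positions in $(2b,4b]$, and the $j$-th block of four primes with positions in $(4b,8b]$. We discard the $o(N)$ primes left over.

If the first prime of a large cell has position $y$, then the others have positions $2y+o(1)$ and $4y+o(1)$. We call $y$ the position of the cell. The first prime gets sign $+1$, and each of the two blocks is split equally between the two signs.

Let $\xi:=1/128$, and arrange the cells in layers as follows.
\begin{itemize}
\item Layer $0$ has the small cells with positions in $(\xi,1]$ and the large cells at scale $1$. It has $(\frac{255}{128}+o(1))N$ cells.
\item For $i\ge1$ and $b=64^i$, layer $i$ has the small cells with positions in $(\frac\xi b,\frac1{2b}]\cup(\frac b8,b]$ and the large cells at scale $b$. It has at most $1.876\,bN$ cells.
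\end{itemize}
Different layers use disjoint sets of primes. We take a large fixed number of layers and choose in each a set given by Lemma~\ref{lem-layer}. We then add at most one multiple of each prime larger than $n^{2/3}$, which can be done in $T(n)$ ways.

The union is strongly Sidon. Indeed, let $a_1a_2=a_3a_4$. A prime larger than $n^{2/3}$ divides at most one element, so any solution involving such a prime is trivial. If $a_1,a_2$ lie in the same layer, then so do $a_3,a_4$, and Lemma~\ref{lem-layer} applies. If they lie in different layers, then $a_3$ or $a_4$ has the same main primes as $a_1$, and hence equals $a_1$.

\subsubsection{Counting the sets}
Consider two cells at positions $x,y$, and put $k:=\lfloor1/(xy)\rfloor$. If both are small, the sizes of their two bundles have sum $k$ and difference $F(k)$. If exactly one is large, the sum is $f(k):=k+2\lfloor k/2\rfloor+4\lfloor k/4\rfloor$ and the difference is still $F(k)$. The only exceptions are the $o(N^2)$ pairs for which $1/(xy)$ is within $o(1)$ of an integer. So $(1+|B^+|)(1+|B^-|)$ equals, respectively,
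$$P(k):=\frac{(k+2)^2-F(k)^2}4\qquad\text{or}\qquad P^*(k):=\frac{(f(k)+2)^2-F(k)^2}4.$$
The first values are as follows.
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccccccc}
$k$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
$F$&1&0&$-1$&0&$-1$&0&1&0&1&2&1&0&1&0&1\\
$P$&2&4&6&9&12&16&20&25&30&35&42&49&56&64&72\\
$P^*$&2&9&12&49&56&81&90&169&182&224&240&361&380&441&462
\end{tabular}
\end{center}
For $k\ge16$, Lemma~\ref{lem-F} and the bound $f(k)+2\ge3k-2\ge\frac83(k+1)+\frac23$ give $P(k)\ge\frac14(k+1)^2$ and $P^*(k)\ge\frac{16}9(k+1)^2$. Thus $\log P(k)\ge w(xy)$ and $\log P^*(k)\ge w^*(xy)$, where
$$w(t):=\begin{cases}\log P(\lfloor1/t\rfloor),&t>\frac1{16},\\ 2\log\frac1{2t},&t\le\frac1{16},\end{cases}
\qquad
w^*(t):=\begin{cases}\log P^*(\lfloor1/t\rfloor),&t>\frac1{16},\\ 2\log\frac4{3t},&t\le\frac1{16}.\end{cases}$$
These two functions agree for $t>1/2$ and vanish for $t>1$.

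Put $\mu:=\int_0^1w(t)\,dt$ and $\Phi(z):=\int_0^zw(t)\log(z/t)\,dt$, so that
$$\int_0^X\!\!\int_0^Yw(xy)\,dy\,dx=\Phi(XY).$$
Define $\mu^*$ and $\Phi^*$ from $w^*$ in the same way. From the table,
\begin{align*}
\mu&=\sum_{k\le15}\frac{\log P(k)}{k(k+1)}+\frac{1+\log8}8=1.6518\ldots,\\
\mu^*&=\sum_{k\le15}\frac{\log P^*(k)}{k(k+1)}+\frac{1+\log(64/3)}8=2.2858\ldots,\\
\Phi(1)&=\sum_{k\le15}\left(\frac{1+\log k}k-\frac{1+\log(k+1)}{k+1}\right)\log P(k)\\
&\qquad+\frac{2+7\log2+12(\log2)^2}8=3.1552\ldots.
\end{align*}
For $z\le1/16$ we have $\Phi(z)=2z\log\frac{e^2}{2z}$ and $\Phi^*(z)=2z\log\frac{4e^2}{3z}$. Hence $\Phi(1/16)<0.51$, and
$$\Delta:=\Phi(\xi)+\Phi^*(2\xi)-\Phi^*(\xi)=\frac{4+\log(8192/3)}{64}<0.1862.$$

For layer $0$, the sum in Lemma~\ref{lem-layer} is at least $(E_0+o(1))N^2$, where
\begin{align*}
E_0&:=\frac12\iint_{(\xi,1]^2}w(xy)+\iint_{(\xi,1]\times(1,2]}w^*(xy)\\
&\ge\tfrac12\Phi(1)+\mu^*\log2-\Delta>2.975.
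\end{align*}
For layer $i\ge1$, the substitution $(x,y)\mapsto(bx,y/b)$ shows that the sum is at least $(E_1+o(1))N^2$, where
\begin{align*}
E_1&:=\iint_{(\xi,\frac12]\times(\frac18,1]}w(xy)+\iint_{(\xi,\frac12]\times(1,2]}w^*(xy)\\
&\ge\Phi(\tfrac12)-\Phi(\tfrac1{16})+\Phi^*(1)-\Phi^*(\tfrac12)-\Delta\\
&=\Phi(1)+(\mu^*-\mu)\log2-\Phi(\tfrac1{16})-\Delta>2.898.
\end{align*}
Finally,
$$\frac{2.975}{\sqrt{255/64}}+\sum_{i\ge1}\frac{2.898}{8^i\sqrt{3.752}}>1.704.$$
With enough layers we therefore get $\log(S(n)/T(n))\ge1.704N^{3/2}$. As $1.704\cdot2^{3/2}/\log2>6.95$, the lower bound follows.

\subsection{Upper bound}\label{sec-upper}
Write $\ell:=\log n$, and fix $\delta=2^{-J}$ with $J$ a large integer. We divide $[n]$ into four classes, placing each integer in the first class that applies:
\begin{itemize}
\item[] $\cE_1$: the integers with a prime divisor larger than $n^{2/3}$;
\item[] $\cE_2$: the products $uv$ with $v\le n^{1/2}\ell^{-8}$ and $u\le n^{3/4}\ell^{-4}$;
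\item[] $\cE_3$: the integers without two distinct prime divisors larger than $\delta\sqrt n$;
\item[] $\cE_4$: all remaining integers.
\end{itemize}
For a multiplicative Sidon set $A$, we bound separately the number of choices for each $A_i:=A\cap\cE_i$. The first two classes are treated as in~\cite{Erd69,LP}.

We shall repeatedly use the following observation. If one factorisation $a=uv$ is fixed for each $a\in A$, then the pairs $(u,v)$ form a $C_4$-free bipartite graph.

\subsubsection{Choosing $A_1$}
Let $d_p$ be the number of multiples in $A$ of a prime $p>n^{2/3}$. Two cofactors in $[n^{1/3}]$ occur together with at most one such prime, so $\sum_pd_p(d_p-1)\le n^{2/3}$. The primes with $d_p\ge2$ thus account for at most $n^{2/3}$ elements. Hence there are at most $T(n)\exp(O(n^{2/3}\ell))$ choices for $A_1$.

\subsubsection{Choosing $A_2$}
By Theorem~\ref{thm-KST}, at most $Y\sqrt{2n/Y}+n^{3/4}\ell^{-4}$ elements of $A_2$ have $v\in(Y/2,Y]$. Summing over dyadic ranges gives $|A_2|=O(n^{3/4}\ell^{-3})$. So there are $\exp(O(n^{3/4}\ell^{-2}))=\exp(o(N^{3/2}))$ choices for $A_2$.

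\subsubsection{Choosing $A_3$}
Within the interval $I_0:=(n^{1/2}\ell^{-8},n^{1/2}\ell^8)$, let $\cP$ be the set of primes, and let $\cQ$ be the set of products of two primes larger than $n^{1/4}\ell^{-12}$. We claim that every $a\in\cE_3$ can be written as
\begin{equation}\label{eq-rep}
a=muv\qquad\text{with }u,v\in\cP\cup\cQ\text{ and }u\le v.
\end{equation}

As $a\notin\cE_1\cup\cE_2$, it has no divisor in $I_1:=[n^{1/4}\ell^4,n^{1/2}\ell^{-8}]$, and both factors given by Lemma~\ref{lem-factor} lie in $I_0$. Let $r$ be either factor. Then $r$ has no divisor $d\in[\ell^{16},n^{1/4}\ell^{-12}]$, since $r/d$ would lie in $I_1$. In particular, the part of $r$ composed of primes below $\ell^{16}$ is less than $\ell^{16}$, as otherwise it would have a divisor in $[\ell^{16},\ell^{32}]$. The remaining part of $r$ exceeds $n^{1/2}\ell^{-24}$ and is not in $I_1$, so it lies in $I_0$. Its prime factors exceed $n^{1/4}\ell^{-12}$, so there are at most two of them. This proves~\eqref{eq-rep}.

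By the estimates of Chebyshev and Mertens, $|\cP\cap[Y]|=O(d_\cP Y)$ and $|\cQ\cap[Y]|=O(d_\cQ Y)$ for all $Y$, where
$$d_\cP:=1/\ell,\qquad d_\cQ:=(\log\ell)/\ell^2.$$
For the second bound we used that $\sum1/p=O((\log\ell)/\ell)$ over the primes in $(n^{1/4}\ell^{-12},n^{1/4}\ell^4]$.

Fix a representation~\eqref{eq-rep} for each $a\in\cE_3$. The at most $n^{1/2}\ell^{16}$ integers with $u=v$ are negligible. For $\mathcal X,\mathcal Y\in\{\cP,\cQ\}$, consider the other integers with $u\in\mathcal X$ and $v\in\mathcal Y$. Apply Lemma~\ref{lem-count} with $M=n^{1/2}\ell^8$, letting $a$ label the single edge $(u,mv)$. Let $U_j$ consist of the $u$ with $2^{-j-1}<u/\sqrt n\le2^{-j}$, and let $W_j$ be the indicator function of the set of their neighbours. These neighbours satisfy $mv\le2^{j+1}\sqrt n$ and $m\le4^{j+1}$. Therefore $\|W_j\|^2=O(d_{\mathcal Y}(j+1)2^j\sqrt n)$, and
$$|U_j|\,\|W_j\|=O\Big(d_{\mathcal X}\,d_{\mathcal Y}^{1/2}\,n^{3/4}\sqrt{(j+1)2^{-j}}\Big).$$
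The sum over $j\ge0$ is $o(N^{3/2})$ unless $\mathcal X=\mathcal Y=\cP$. In that case $u\le\delta\sqrt n$ by the definition of $\cE_3$, so only $j\ge J$ occur. Since $M^{1.49}\log M=o(N^{3/2})$, the number of choices for $A_3$ is at most $\exp(O(\sqrt{J2^{-J}})N^{3/2})$, with an absolute implied constant.

\subsubsection{Choosing $A_4$}
Each $a\in\cE_4$ is $mpp'$ with distinct primes $p,p'>\delta\sqrt n$ and $m<\delta^{-2}$. Let $U$ be the set of primes with positions in $(\delta,1)$, and let $V:=[\sqrt n/\delta]$. Let $a$ label the edge $(p,a/p)$ for each of the one or two primes $p\in U$ dividing it.

The graph $\Gamma_{A_4}$ is $C_4$-free. Indeed, a $4$-cycle on $p,p'\in U$ and $r,r'\in V$ gives $(pr)(p'r')=(pr')(p'r)$ in $A_4$, so two of these four elements coincide. By symmetry we may assume $pr=p'r'$. Then $p'\mid r$, so the element $p'r\in\cE_4$ is divisible by $(p')^2$, which is impossible.

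For $0<x<1$ and $y>0$, put $\log_+:=\max\{\log,0\}$ and
$$W(x,y):=\frac{(\log\frac1x)^2}{(\log\frac1x)^2+(\log_+\frac1y)^2},\qquad D(x):=\int_0^\infty\Big\lfloor\frac1{xy}\Big\rfloor W(x,y)^2\,dy.$$
Both are non-increasing in $x$. Moreover $W(x,y)=1$ for $y\ge1$, and $W(x,y)+W(y,x)=1$ for $y<1$.

Cut $(\delta,1)$ into $t$ equal intervals with left endpoints $x_1,\ldots,x_t$, and partition $U$ accordingly. If $p'$ is a prime with position $y>\delta$ and $mx_iy\le1$, set $W_i(mp'):=W(x_i,y)$. Let $W_i$ vanish elsewhere. By the properties just listed, every label has total weight at least $1$. By the Prime Number Theorem,
$$|U_i|=\Big(\frac{1-\delta}t+o(1)\Big)N,\qquad \|W_i\|^2\le(D(x_i)+o(1))N.$$
We apply Lemma~\ref{lem-count}, combine the four classes, and let first $t$ and then $J$ tend to infinity. This gives
\begin{equation}\label{eq-upper}
\log\frac{S(n)}{T(n)}\le(\kappa I+o(1))N^{3/2},\qquad\text{where }I:=\int_0^1\sqrt{D(x)}\,dx.
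\end{equation}

\subsubsection{Estimating the integral $I$}
Substitute $x=e^{-s}$ and $xy=e^{-z}$. Let $d\nu(z):=\{e^z\}e^{-z}dz$ on $(0,\infty)$, where $\{\cdot\}$ is the fractional part. Since $\int_0^\infty(1+r^2)^{-2}dr=\pi/4$, we obtain
$$g(s):=e^{-s}D(e^{-s})=\Big(1+\frac\pi4\Big)s-\int_0^\infty W(e^{-s},e^{s-z})^2\,d\nu(z).$$
Let $\phi(s):=e^{-s/2}/\sqrt{2\pi s}$ be the density of the square of a standard normal variable, and let $Q(z):=\int_z^\infty\phi$. By the Cauchy--Schwarz inequality and $\int_0^\infty s\phi(s)\,ds=1$,
\begin{equation}\label{eq-I}
I^2=\Big(\int_0^\infty\sqrt{g(s)}\,e^{-s/2}ds\Big)^2\le2\pi\int_0^\infty g\phi=2\pi\Big(1+\frac\pi4-\int\eta\,d\nu\Big),
\end{equation}
where $\eta(z):=\int_0^\infty\phi(s)W(e^{-s},e^{s-z})^2ds$. Putting $s=z/(1+r)$ for $s<z$ gives
\begin{equation}\label{eq-eta}
\eta(z)=Q(z)+\int_0^\infty\frac1{(1+r^2)^2}\cdot\frac{d}{dr}Q\Big(\frac z{1+r}\Big)\,dr.
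\end{equation}
Integration by parts shows that $\eta$ is an average of the functions $z\mapsto Q(z/(1+r))$. Hence $\eta$ is convex and decreasing.

For $z\le3$, both factors of the integrand in~\eqref{eq-eta} decrease in $r$. The means of $(1+r^2)^{-2}$ on $[0,\frac12]$, $[\frac12,1]$ and $[1,2]$ exceed $0.863$, $0.421$ and $0.110$. Chebyshev's integral inequality on these three intervals yields
$$\eta(z)\ge0.137\,Q(z)+0.442\,Q(2z/3)+0.311\,Q(z/2)+0.110\,Q(z/3).$$
For $z=0.45$ the four values of $Q$ exceed $0.502$, $0.583$, $0.635$, $0.698$. For $z=1.8$ they exceed $0.179$, $0.273$, $0.342$, $0.438$. So $\eta(0.45)>0.6$ and $\eta(1.8)>0.299$.

Expand the identity $\int_1^\infty\{u\}u^{-s-1}du=\frac1{s-1}-\frac{\zeta(s)}s$ at $s=1$. This shows that $\nu$ has total mass $1-\gamma_0\approx0.42278$ and first moment $1-\gamma_0-\gamma_1\approx0.49560$, where $\gamma_0,\gamma_1$ are the first two Stieltjes constants. On $(0,\log2)$ the density of $\nu$ is $1-e^{-z}$, which has mass $\approx0.19315$ and first moment $\approx0.08680$. Thus the parts of $\nu$ below and above $\log2$ have masses larger than $0.193$ and $0.229$, and barycentres smaller than $0.45$ and $1.8$. By Jensen's inequality,
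$$\int\eta\,d\nu>0.193\cdot0.6+0.229\cdot0.299>0.184.$$
Now~\eqref{eq-I} gives $I<3.173$. Since $3.173\cdot2^{3/2}\kappa/\log2<10.42$, the upper bound follows from~\eqref{eq-upper}. Only the proof of Lemma~\ref{lem-count} is left.

\subsection{Counting $C_4$-free graphs with weights}\label{sec-count}
Throughout, $|U|,|V|\le M$ and $M$ is large. We write $G(u)$ for the neighbourhood of $u$ in a graph $G$. Let $\rho(j):=j$ for $j\ge2$, and $\rho(0)=\rho(1):=0$. For bipartite graphs $G,C$ on $U\cup V$, say that $G$ \emph{fits} $C$ if $G\subseteq C$ and
$$\sum_{u,u'\in U}\rho(|G(u)\cap C(u')|)\le2M^{1.93}.$$
This property is inherited by subgraphs of $G$. Our first lemma uses the algorithm of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem-container}
There is a family of $\exp(O(M^{1.49}\log M))$ graphs such that every $C_4$-free bipartite graph $G$ on $U\cup V$ fits one of them after at most $6M^{1.49}$ of its edges are deleted.
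\end{lemma}
\begin{proof}
Let $V'$ be the set of vertices in $V$ of degree at least $M^{0.49}$. For $Z\subseteq V$, let $R(Z):=\{u\in U:|G(u)\cap Z|\ge2\}$. There is a set $U_0\subseteq U$ such that
\begin{itemize}
\item[(i)] at most $4M^{1.49}$ edges meet $U_0$;
\item[(ii)] every $v\in V'$ has at least $M^{0.48}/2$ neighbours in $U_0$;
\item[(iii)] $|R(Z)\cap U_0|\ge M^{0.79}/2$ whenever $|Z|\le M^{0.53}$ and $|R(Z)|\ge M^{0.8}$.
\end{itemize}
To see this, put each $u$ in $U_0$ independently with probability $M^{-0.01}$. As $e(G)\le2M^{3/2}$, property (i) has probability at least $1/2$. By Chernoff's bound, (ii) or (iii) fails with probability at most
$$Me^{-M^{0.48}/8}+(M+1)^{M^{0.53}}e^{-M^{0.79}/8}=o(1).$$

Let $H$ be the graph on $V'$ joining vertices with a common neighbour in $U_0$. As $G$ is $C_4$-free, $e(H[Z])=\sum_{u\in U_0}\binom{|G(u)\cap Z|}2$ for $Z\subseteq V'$. By (ii) and convexity,
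\begin{equation}\label{eq-dense}
e(H[Z])\ge M^{-0.04}|Z|^2/16\qquad\text{if }|Z|>M^{0.53}.
\end{equation}

Set $C(u):=\emptyset$ for $u\in U_0$. For $u\notin U_0$, the set $G(u)\cap V'$ is independent in $H$, and we define $C(u)$ as follows. Start with $Z=V'$. While $H[Z]$ has a vertex of degree larger than $M^{-0.3}|Z|$, take the first such vertex $v$ in a fixed order of $V$, and remove it from $Z$. If $v\in G(u)$, also remove its $H$-neighbours and \emph{record} the edge $uv$. Let $C(u)$ be the final set $Z$. Each recording shrinks $Z$ by a factor of at most $1-M^{-0.3}$, so at most $M^{0.3}\log M+1$ edges are recorded at $u$.

Let $G_0$ consist of the recorded edges and the edges of $G$ meeting $U_0\cup(V\setminus V')$. Then $e(G_0)\le6M^{1.49}$ and $G\setminus G_0\subseteq C$. The triple $(U_0,V',G_0)$ determines $H$ and every step of the algorithm, so it determines $C$. This gives the stated bound on the number of graphs $C$.

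Fix $u'\in U$. The stopping rule and~\eqref{eq-dense} give $|C(u')|\le M^{0.53}$, and then $e(H[C(u')])\le M^{0.76}/2$. By (iii), $|R(C(u'))|<M^{0.8}$. Since $\rho(j)^2\le4\binom j2$ and $G$ is $C_4$-free, we also have $\sum_u\rho(|G(u)\cap C(u')|)^2\le2|C(u')|^2$. By the Cauchy--Schwarz inequality,
$$\sum_{u\in U}\rho(|G(u)\cap C(u')|)\le(M^{0.8}\cdot2M^{1.06})^{1/2}\le2M^{0.93}.$$
Summing over $u'$ shows that $G\setminus G_0$ fits $C$.
\end{proof}

The second lemma is the source of the constant $\kappa$.

\begin{lemma}\label{lem-local}
Let $p_1,\ldots,p_r:(0,1]\to[0,1]$ be measurable functions with $p_j(\lambda)\le\lambda(1-\sum_ip_i(\lambda))$ for all $j$ and $\lambda$. Put $f_j:=\int_0^1p_j(\lambda)\frac{d\lambda}\lambda$. Then $\|f\|\le\kappa$.
\end{lemma}
\begin{proof}
Assume $f_1\ge\ldots\ge f_r$ and $f_1>0$. Let $\theta=\theta(\lambda)\in(0,f_1)$ be the solution of $\theta=\lambda\sum_j(f_j-\theta)_+$. It increases with $\lambda$, so $k(\lambda):=|\{j:f_j>\theta\}|\ge1$ is non-increasing. Writing $p:=\sum_jp_j$, we have
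$$\sum_jf_jp_j\le\theta p+\lambda(1-p)\sum_j(f_j-\theta)_+=\theta=\frac{\lambda(f_1+\ldots+f_k)}{1+k\lambda}.$$
Integrating against $d\lambda/\lambda$ gives $\|f\|^2\le\langle f,g\rangle$, where $g_j:=\int_{\{k\ge j\}}\frac{d\lambda}{1+k\lambda}$. So it suffices to prove that $\|g\|\le\kappa$ for every non-increasing step function $k$ with values in the positive integers.

Let $y(\lambda):=\int_0^\lambda\frac{d\tau}{1+k(\tau)\tau}$. Then $ky'=(1-y')/\lambda$, and integration by parts gives
$$\|g\|^2=\int_0^1k\cdot(y^2)'\,d\lambda=\int_0^1\Big(\frac{2y}\lambda-\frac{y^2}{\lambda^2}\Big)d\lambda-y(1)^2.$$
For fixed $y(1)$, the right-hand side is increasing in $y$, because $0\le y\le\lambda$.

By continuity, there are an integer $l\ge1$ and $s\in[0,1]$ such that the function $\tilde k$, equal to $l+1$ on $(0,s]$ and to $l$ on $(s,1]$, has $\tilde y(1)=y(1)$. We have $k\ge\tilde k$ on the initial interval where $k>l$, and $k\le\tilde k$ afterwards. So $\tilde y-y$ first increases and then decreases, and $\tilde y\ge y$ throughout. We may therefore assume $k=\tilde k$. Then $\|g\|^2=a(s)^2+l\,b(s)^2$, where
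$$a(s):=\frac{\log(1+(l+1)s)}{l+1},\qquad b(s):=a(s)+\frac1l\log\frac{1+l}{1+ls}.$$

Since $b'=-sa'/(1+ls)$, the function $b$ decreases, and the derivative of $a^2+lb^2$ has the sign of $(1+\frac1{ls})a-b$. With $z=(l+1)s$ and $c=\frac{l+1}l\le2$, the term $(1+\frac1{ls})a$ equals $\frac1{l+1}(1+\frac cz)\log(1+z)$. This increases in $z$, because
$$\log(1+z)\le\frac{z(z+2)}{2(1+z)}\le\frac{z(z+c)}{c(1+z)}.$$
So the derivative can change sign only from negative to positive, and $a^2+lb^2$ is largest at $s=0$ or $s=1$. Consequently
$$\|g\|\le\max_{l\in\mathbb N}\frac{\log(1+l)}{\sqrt l}=\kappa.$$
For the last equality, check $l\le3$ directly and note that $\log(1+x)/\sqrt x$ decreases for $x\ge4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-count}]
Suppose $\Gamma_A$ is $C_4$-free, and remove from $A$ the labels of the edges deleted in Lemma~\ref{lem-container}. What remains belongs to
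$$\cF_C:=\{A'\subseteq\cE:\ \Gamma_{A'}\text{ fits }C\}$$
for one of the graphs $C$. As $|\cE|\le M^2$, there are $\exp(O(M^{1.49}\log M))$ choices for $C$ and the removed labels. It therefore suffices to bound $|\cF_C|$ for a fixed $C$.

The family $\cF_C$ is closed under taking subsets. Let $Z(\lambda):=\sum_{A\in\cF_C}\lambda^{|A|}$, and let $\pr_\lambda$ choose $A\in\cF_C$ with probability $\lambda^{|A|}/Z(\lambda)$. Put
$$h(a):=\int_{M^{-2}}^1\pr_\lambda(a\in A)\,\frac{d\lambda}\lambda.$$
Since $\pr_\lambda(a\in A)\le\lambda$, we have $h(a)\le1$. As $Z(M^{-2})\le e$ and $(\log Z)'=\mathbb E_\lambda|A|/\lambda$,
\begin{equation}\label{eq-h}
\log|\cF_C|\le1+\sum_{a\in\cE}h(a).
\end{equation}
For $u\in U$, define $h_u\in[0,1]^V$ by $h_u(v):=h(a)$ if $uv$ is an edge labelled $a$, and $h_u(v):=0$ if $uv$ is not an edge. Note that $h_u$ is supported on $C(u)$.

Fix $u,u'\in U$, possibly equal. Let $K:=C(u)\cap C(u')$ and $X:=\Gamma_A(u)\cap K$. For $v\in K$, deleting the label of $uv$ maps the event $X=\{v\}$ injectively into the event $X=\emptyset$. Hence
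$$\pr_\lambda(X=\{v\})\le\lambda\,\pr_\lambda(X=\emptyset)\le\lambda\Big(1-\sum_{v'\in K}\pr_\lambda(X=\{v'\})\Big).$$
Apply Lemma~\ref{lem-local} to these probabilities, set to zero for $\lambda<M^{-2}$. Splitting the event $v\in X$ according to whether $|X|=1$, we write the restriction of $h_u$ to $K$ as a sum of two non-negative vectors. The first has norm at most $\kappa$. The entries of the second sum to
$$\eps_{u,u'}:=\int_{M^{-2}}^1\mathbb E_\lambda\,\rho(|X|)\,\frac{d\lambda}\lambda.$$
Decompose $h_{u'}$ in the same way. As all entries are at most $1$,
$$\langle h_u,h_{u'}\rangle\le\kappa^2+\eps_{u,u'}+\eps_{u',u}.$$
Every $\Gamma_A$ with $A\in\cF_C$ fits $C$, so $\sum_{u,u'}\eps_{u,u'}\le4M^{1.93}\log M$. Summing over $u,u'\in U_i$ gives
$$\Big\|\sum_{u\in U_i}h_u\Big\|\le\kappa|U_i|+O(M^{0.97}).$$
Finally, every label has total weight at least $1$, and $\|W_i\|\le M^{1/2}$. Therefore
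$$\sum_{a\in\cE}h(a)\le\sum_{i\in[t]}\Big\langle W_i,\sum_{u\in U_i}h_u\Big\rangle\le\kappa\sum_{i\in[t]}|U_i|\,\|W_i\|+O(tM^{1.47}).$$
With~\eqref{eq-h}, this proves the lemma, and hence Theorem~\ref{thm-main}.
\end{proof}

\section{Proof of Theorem~\ref{thm-beta}}\label{sec-beta}
For each prime $p>\sqrt n$, choose at most one multiple $mp\le n$ with $\chi(m)=1$ and at most one with $\chi(m)=-1$. There are $P(\lfloor n/p\rfloor)$ ways to do so.

Suppose $2k$ distinct chosen elements satisfy $a_1\cdots a_k=b_1\cdots b_k$. Each prime larger than $\sqrt n$ that occurs must occur once on each side, with multipliers on which $\chi$ has opposite signs. Applying $\chi$ to the equation gives $(-1)^k=1$, which is false for odd $k$. By the Prime Number Theorem, $\log\beta_k\ge\sum_{j\ge1}\frac{\log P(j)}{j(j+1)}$. Hence
$$\log\frac{\beta_k}{\beta^-}\ge\sum_{j\ge1}\frac1{j(j+1)}\log\frac{(j+2)^2-F(j)^2}{(j+2)^2-L(j)^2}.$$
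For $j\le15$ we have $|L(j)|=|F(j)|$, except at $j=8,10,12,13,14$, where $L(j)=-2,0,-2,-3,-2$. The term $j=14$ is positive. For $j\ge16$, Lemma~\ref{lem-F} shows that the logarithm is at least $-\frac1{4(j+2)}$, so these terms sum to at least $-1/2176$. Thus
$$\log\frac{\beta_k}{\beta^-}\ge\frac{\log\frac{25}{24}}{72}-\frac{\log\frac{36}{35}}{110}+\frac{\log\frac{49}{48}}{156}+\frac{\log\frac{28}{27}}{182}-\frac1{2176}>10^{-4},$$
as required.\qed

\section{Concluding remarks}\label{sec-conclude}
Multipliers $m\ge2$ are essential for our lower bound. Suppose that only $m=1$ is allowed in $\cE_4$. In Section~\ref{sec-upper} we may then take $W_i$ to be the indicator function of the primes with positions in $(\delta,1/x_i]$. This replaces $I$ by $\int_0^1x^{-1/2}dx=2$, and gives the upper constant $2\sqrt2\log_25<6.57$.

The natural remaining question is whether
$$\frac{(\log n)^{3/2}}{n^{3/4}}\log_2\frac{S(n)}{T(n)}$$
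converges, and if so to what. We have not settled either part. Our cells and weights are not fully optimised, but we do not expect that tuning them will close the gap. The upper bound allows one prime to take part in $C_4$-free structures of many different densities at once, whereas the construction assigns each prime to a single finite field. Deciding whether such structures can be superimposed seems to be the main obstacle, both here and in Erd\H{o}s's question on $s(n)$.

\end{document}
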